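# Short proofs of the Rényi entropy inequalities for Bernoulli sums, and an entropy power inequality on the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the main theorems of Madiman, Melbourne and Roberto's *Bernoulli sums and Rényi entropy inequalities*. Their sharp Fourier bound, and with it their sharp entropy–variance comparison, follows from $e^y\ge 1+y$ and the monotonicity of $(\sin u)/u$. One further lemma extends their entropy power inequality of order $\alpha\in[2,\infty]$ from Bernoulli sums to all integer-valued random variables, with the same constant. At $\alpha=\infty$ this improves the constant in their min-entropy power inequality from about $1/20$ to $1/6$.

## 1. Results

Let $X$ be an integer-valued random variable with mass function $f_X$ and characteristic function $\varphi_X(t)=\mathbb E e^{itX}$. For $\alpha\in[2,\infty]$ let $\alpha'=\alpha/(\alpha-1)$, with $\infty'=1$, and put
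$$
H_\alpha(X)=-\alpha'\log\|f_X\|_\alpha,\qquad \Delta_\alpha(X)=e^{2H_\alpha(X)}-1 .
$$
A *Bernoulli sum* is a finite sum of independent Bernoulli variables, or a limit in distribution of such sums. We write
$$
\langle g\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}g(t)\,dt,
\qquad
\Phi(x)=\int_0^1e^{-3xu^2}\,du=\frac1{\sqrt{6x}}\int_0^{\sqrt{6x}}e^{-s^2/2}\,ds .
$$

**Theorem 1.** *Let $Y$ be a Bernoulli sum with variance $\sigma^2$. For every $q>0$,*
$$
\langle|\varphi_Y|^q\rangle\le\Phi(q\sigma^2). \tag{1}
$$
*For every $\alpha\in[2,\infty]$,*
$$
H_\alpha(Y)\ge-\log\Phi(\alpha'\sigma^2)\ge\frac12\log\max\Big\{1+2\alpha'\sigma^2,\ \frac{12\alpha'\sigma^2}{\pi}\Big\}. \tag{2}
$$
*In particular, $\Delta_\alpha(Y)\ge2\alpha'\sigma^2$.*

**Theorem 2.** *Let $X_1,\dots,X_n$ be arbitrary independent integer-valued random variables. For every $\alpha\in[2,\infty]$,*
$$
\Delta_\alpha(X_1+\dots+X_n)\ge\frac{\alpha'}6\sum_{i=1}^n\Delta_\alpha(X_i). \tag{3}
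$$

### Previous results

Madiman, Melbourne and Roberto [MMR] call three of their results main theorems. We use the numbering of the arXiv version.

**(A) The bound (1) for $q\ge1$** (Theorem 2.3, extended to sums in Theorem 2.8). They deduce (2) in Theorem 3.3. Bernoulli variables of small variance show that the constant $6$ in $\Phi$ and the constant $2\alpha'$ are optimal.

Their proof uses a distribution-function lemma of Nazarov–Podkorytov type, and a count, by repeated differentiation, of the zeros of
$$
e^{-3\lambda t^2/\pi^2}-(1-\lambda+\lambda\cos t)
$$
for every $\lambda$. It passes to sums by Hölder's inequality and to limits by tail bounds for log-concave laws. Another calculus lemma gives (2). An elementary argument due to their referee (Proposition 2.4) yields $4$ in place of $6$. I know of no other proof of (1) with the sharp constant.

**(B) Inequality (3) for Bernoulli sums $X_i$** (Theorem 3.7).

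**(C) Inequality (3) for $\alpha=\infty$ and arbitrary $X_i$, with a smaller constant.** The constant is $1/22$ in Theorem 4.9, and is then improved to $(16+36/\pi^2)^{-1}$, slightly more than $1/20$. The proof combines (A), a reduction to extreme points, a rearrangement theorem of Madiman, Wang and Woo, and a variance bound for symmetric log-concave laws.

Other versions of (3) restrict the summands. For log-concave summands and $\alpha>1$, Aravinda [Ar], building on [BMM], obtained the constant $(\alpha-1)/(12\alpha-4)$. For $\alpha=\infty$, the constant $\pi^2/36$ is known when each summand has an atom of mass at least $1/2$ [MMR, Theorem 4.15]. When all atoms have mass at most $1/6$, the analogous inequality for $e^{2H_\infty}$ holds with constant $5/14$ [XMM]. We do not improve these last two constants. Related bounds on concentration functions, with unspecified constants, go back to Kesten [Ke] and Miroshnikov and Rogozin [MR].

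### What is new

Theorem 1 contains (A), and its proof in Section 2 is new. It starts, as the referee's argument does, from a classical pointwise bound on $|\varphi_Y|$. It then keeps the sharp constant by comparing two fixed functions, $1-\cos\pi u$ and $3u^2$. This replaces the distribution-function lemma, the zero count and the Hölder step.

Theorem 2 is, to my knowledge, a new statement. It contains both (B) and (C). Its proof in Section 3 uses no extreme points, rearrangements or log-concavity.

### Standard facts used

No result of [MMR] is used. The Hausdorff–Young inequality states that $\|f_X\|_\alpha^{\alpha'}\le\langle|\varphi_X|^{\alpha'}\rangle$ for $\alpha\in[2,\infty]$. Equivalently,
$$
e^{-H_\alpha(X)}=(1+\Delta_\alpha(X))^{-1/2}\le\langle|\varphi_X|^{\alpha'}\rangle. \tag{4}
$$
Section 3 also uses the inequalities of Jensen, Hölder and Minkowski, the fact that $H_\alpha$ is nonincreasing in $\alpha$, the Poisson integral, and the maximum principle for subharmonic functions.

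## 2. Proof of Theorem 1

**Lemma 3.** *For $x\ge0$,*
$$
\big\langle e^{-x(1-\cos t)}\big\rangle\le\Phi(x)\le\big(\max\{1+2x,\ 12x/\pi\}\big)^{-1/2}.
$$

*Proof.* The functions $a(u)=1-\cos\pi u$ and $b(u)=3u^2$ both have integral $1$ over $[0,1]$. Their ratio
$$
\frac{a(u)}{b(u)}=\frac23\Big(\frac{\sin(\pi u/2)}{u}\Big)^2
$$
is decreasing. Hence there is a point $u_0$ with $a\ge b$ on $[0,u_0]$ and $a\le b$ on $[u_0,1]$. Using first $e^y\ge1+y$, and then the fact that $e^{-xa}$ is nonincreasing in $u$, we get
$$
e^{-xb}-e^{-xa}\ \ge\ x\,e^{-xa}\,(a-b)\ \ge\ x\,e^{-xa(u_0)}\,(a-b).
$$
The right side has integral zero over $[0,1]$. This proves the first inequality.

Again by $e^y\ge1+y$,
$$
\Phi(x)\le\int_0^1\frac{du}{(1+2xu^2)^{3/2}}
=\Big[\frac{u}{\sqrt{1+2xu^2}}\Big]_0^1=\frac1{\sqrt{1+2x}} .
$$
Finally, $\Phi(x)\le\int_0^\infty e^{-3xu^2}du=\sqrt{\pi/(12x)}$ for $x>0$. ∎

*Proof of Theorem 1.* A Bernoulli variable $B$ with variance $v$ satisfies
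$$
|\varphi_B(t)|^2=1-2v(1-\cos t)\le e^{-2v(1-\cos t)}.
$$
Multiplying these bounds gives, for a finite Bernoulli sum,
$$
|\varphi_Y(t)|\le e^{-\sigma^2(1-\cos t)}. \tag{5}
$$

This bound passes to limits in distribution. Indeed, characteristic functions converge pointwise, and
$$
\operatorname{Var}Y=\tfrac12\sum_{j,k}(j-k)^2f_Y(j)f_Y(k)
$$
is lower semicontinuous by Fatou's lemma. The limit has finite variance, since its characteristic function does not vanish near $0$.

Raise (5) to the power $q$ and apply Lemma 3 with $x=q\sigma^2$. This gives (1). Now (2) follows from (4), from (1) with $q=\alpha'$, and from the upper bound on $\Phi$ in Lemma 3. ∎

## 3. Proof of Theorem 2

We need a Fourier bound for a general law, with $\Delta_2$ in the role of the variance.

**Lemma 4.** *For every integer-valued $X$ and every $q\ge6$,*
$$
\langle|\varphi_X|^q\rangle\le\Big(1+\frac q6\,\Delta_2(X)\Big)^{-1/2}.
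$$

*Proof.* Let $X'$ be an independent copy of $X$. Put $r=q/2$ and $p=\mathbb P(X=X')>0$, so that $\Delta_2(X)=p^{-2}-1$. The case $p=1$ is trivial. Otherwise, let $K$ have the law of $|X-X'|$ conditioned on $X\ne X'$. Then $K$ is a positive integer, and
$$
|\varphi_X(t)|^2=p+(1-p)\,\mathbb E\cos Kt. \tag{6}
$$

**Case 1: $p\ge1/2$.** By (6), the bound $1-y\le e^{-y}$ and Jensen's inequality,
$$
|\varphi_X(t)|^q\le \mathbb E\,e^{-r(1-p)(1-\cos Kt)}.
$$
For a nonzero integer $k$, the substitution $t\mapsto kt$ preserves the mean of a $2\pi$-periodic function. So Lemma 3 gives
$$
\langle|\varphi_X|^q\rangle\le(1+q(1-p))^{-1/2}.
$$
This suffices, because $\Delta_2(X)=(1-p)(p^{-1}+p^{-2})\le6(1-p)$.

**Case 2: $p<1/2$.** Let $\mathbb D$ be the open unit disc, and put
$$
\beta=\frac p{1-p}\in(0,1),\qquad Q(z)=\mathbb E z^K,\qquad F(w)=\big(p+(1-p)\operatorname{Re}w\big)_+^{\,r}.
$$
The function $Q$ is holomorphic in $\mathbb D$, continuous on $\overline{\mathbb D}$, and satisfies $|Q(z)|\le|z|$. The function $F$ is convex, hence subharmonic, and vanishes where $\operatorname{Re}w\le-\beta$. By (6),
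$$
\operatorname{Re}Q(e^{it})\ge-\beta
\qquad\text{and}\qquad
|\varphi_X(t)|^q=F(Q(e^{it})). \tag{7}
$$

We construct a harmonic majorant of $F$ by reflection. Let $C$ be the closed disc with diameter $[-1/\beta,-\beta]$, so that $F=0$ on $C$. The inversion in $\partial C$ is
$$
\tau(w)=-\frac{\bar w+\gamma}{1+\gamma\bar w},\qquad \gamma=\frac{2\beta}{1+\beta^2}\in(0,1).
$$
It fixes $\partial C$ pointwise and sends the exterior of $C$ into $C$. The formula shows that it also preserves $\mathbb D$ and $\partial\mathbb D$.

Let $U$ be the Poisson integral of $F|_{\partial\mathbb D}$, and let $h=U-U\circ\tau$. Then $h$ is harmonic in $\mathbb D$ and continuous on $\overline{\mathbb D}$. It agrees with $F$ on the boundary of $\mathbb D\setminus C$:

- On $\partial C\cap\overline{\mathbb D}$, both functions vanish.
- For $w\in\partial\mathbb D\setminus C$, we have $h(w)=F(w)-F(\tau(w))=F(w)$.

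By the maximum principle, $F\le h$ on the closure of $\mathbb D\setminus C$. By (7), this closure contains every point $Q(e^{it})$. The mean value property of the harmonic function $h\circ Q$ therefore gives
$$
\langle|\varphi_X|^q\rangle\le\big\langle h(Q(e^{it}))\big\rangle=h(0)=U(0)-U(-\gamma).
$$
The Poisson kernel at $-\gamma$ is at least
$$
\frac{1-\gamma}{1+\gamma}=\Big(\frac{1-\beta}{1+\beta}\Big)^2=(1-2p)^2 .
$$
Since $F\ge0$, it follows that $U(-\gamma)\ge(1-2p)^2U(0)$. Thus
$$
\langle|\varphi_X|^q\rangle\le4p(1-p)\,U(0). \tag{8}
$$

It remains to bound $U(0)=\langle F(e^{it})\rangle$. Put $m=2(1-p)\ge1$. Bernoulli's inequality and the bound $\cos y\le e^{-y^2/2}$ for $|y|\le\pi/2$ give, for $|t|\le\pi$,
$$
F(e^{it})=\big(1-m\sin^2(t/2)\big)_+^{\,r}\le\cos^{2mr}(t/2)\le e^{-r(1-p)t^2/2}.
$$
Integrating the Gaussian over $\mathbb R$ yields $U(0)\le(2\pi r(1-p))^{-1/2}$. By (8), and since $q\ge6$,
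$$
\langle|\varphi_X|^q\rangle^{-2}\ge\frac{\pi r}{8p^2(1-p)}\ge\frac r{3p^2}
=\frac q6\big(1+\Delta_2(X)\big)\ge1+\frac q6\,\Delta_2(X).
$$
This completes the proof. ∎

*Proof of Theorem 2.* Put $S=\sum_i X_i$, $d_i=\Delta_\alpha(X_i)$ and $D=\sum_i d_i$. Constant summands can be discarded, so assume that every $d_i>0$.

Minkowski's inequality gives $\|f_S\|_\alpha\le\|f_{X_i}\|_\alpha$, that is, $\Delta_\alpha(S)\ge d_i$. This proves (3) if some $d_i\ge\alpha'D/6$.

Otherwise all the exponents $q_i=\alpha'D/d_i$ exceed $6$. Since $\Delta_2(X_i)\ge d_i$, Lemma 4 gives
$$
\langle|\varphi_{X_i}|^{q_i}\rangle\le(1+\alpha'D/6)^{-1/2}\qquad\text{for every } i.
$$
By (4) and Hölder's inequality with weights $d_i/D$,
$$
(1+\Delta_\alpha(S))^{-1/2}
\le\Big\langle\prod_i|\varphi_{X_i}|^{\alpha'}\Big\rangle
\le\prod_i\big\langle|\varphi_{X_i}|^{q_i}\big\rangle^{d_i/D}
\le(1+\alpha'D/6)^{-1/2}.
$$
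This is (3). ∎

## 4. Remarks

**The scope of (B).** A single Bernoulli variable has $p\ge1/2$, so for Bernoulli summands only Case 1 of Lemma 4 is needed. The proof of Theorem 3.7 in the arXiv version of [MMR] relies on the bound $\Delta_\alpha(X_i)\le12\operatorname{Var}X_i$, which is proved there for single Bernoulli variables. That bound can fail for Bernoulli sums: the binomial law with parameters $(2,1/2)$ has $\Delta_2=55/9>6=12\operatorname{Var}$. Theorem 2 shows that (B) nevertheless holds for all Bernoulli sums, as stated.

**The entropic Littlewood–Offord bound.** Theorem 5.2 of [MMR] asserts (2) for $Y=\sum_i v_iB_i$, where the $v_i$ are nonzero reals, the $B_i$ are independent Bernoulli variables, and $\sigma^2=\sum_i\operatorname{Var}B_i$. This also follows without rearrangement. We may assume $\sigma>0$.

The $v_i$ generate a free abelian group of finite rank. As in [MMR], choose a homomorphism $T$ from this group to $\mathbb Z$ with every $k_i=T(v_i)\neq0$. Merging atoms cannot decrease the $\ell^\alpha$ norm, so $H_\alpha(Y)\ge H_\alpha(T(Y))$. By (5) applied to each $B_i$, and by Jensen's inequality,
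$$
|\varphi_{T(Y)}(t)|^q\le\sum_i\frac{\operatorname{Var}B_i}{\sigma^2}\,e^{-q\sigma^2(1-\cos k_it)}.
$$
Take $q=\alpha'$, average over $t$, and apply Lemma 3 and (4).

**Sources of the ideas.** The bound (5) is classical. The left side of Lemma 3 equals $e^{-x}I_0(x)$, where $I_0$ is the modified Bessel function; Baillon, Cominetti and Vaisman [BCV] use this quantity to bound the largest atom of a Bernoulli sum. The single-crossing step is an instance of the Karlin–Novikoff criterion [KN]. The use of Jensen's inequality in Case 1 follows Esseen [Es]. Case 2 adapts Littlewood's subordination argument [Li]. The alternative between a dominant summand and Hölder's inequality follows Ball [Ba], and is also used in [XMM].
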